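\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}

\newcommand{\barm}{\overline{M}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rho}{\mathsf{P}}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\Ups}{\Upsilon}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tsc}{T^{sc}\barm}
\newcommand{\uC}{\underline{C}}
\newcommand{\ula}{\underline{\lambda}}
\newcommand{\uh}{\underline{h}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{Boundary Tractors and Functions of Linear Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

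\begin{abstract}
\v Cap and Gover have shown that a projectively pre-compact connection with suitably decaying Ricci curvature induces a projective structure on the boundary at infinity, and that the normal tractor connection of this structure is the boundary value of the given connection on a weighted b-tangent bundle. We give a short, self-contained proof. The differentials of functions of linear growth restrict at infinity to one-jets of densities, that is, to cotractors. The Leibniz rule computes their covariant derivatives, and one coordinate formula for the Ricci tensor shows that the result is both smooth and normal. The second main theorem of \v Cap and Gover, on the asymptotic form of projectively pre-compact metrics, then follows by writing out the equation $\nabla g=0$ in a frame.
\end{abstract}

\subjclass[2020]{primary: 53B10; secondary: 53C07, 53C50, 83C30}
\keywords{projective infinity, projective pre-compactness, tractor connection, scattering tangent bundle}

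\maketitle

\section{Introduction}\label{1}
Central projection compactifies $\R^{n+1}$ to a closed hemisphere and takes straight lines to arcs of great circles. The sphere at infinity therefore carries a projective structure. The notion of projective compactness of order one, introduced in \cite{Proj-comp}, carries this picture over to a connection $\nabla$ on the interior $M$ of a manifold $\barm$ with boundary $\partial M$. One asks that the projective modification $\nabla^\rho=\nabla+\frac{d\rho}{\rho}$ determined by a defining function $\rho$ be smooth up to the boundary. For Ricci-flat connections, \cite{Proj-comp} obtains a projective structure on $\partial M$ and describes its tractor bundle in terms of the tractor bundle of $\barm$.

This condition is too restrictive for general relativity. The asymptotically flat metrics of Ashtekar and Romano \cite{AR} involve a mass aspect, which obstructs projective compactness; see \cite{BH,BCH} and the recent discussion in \cite{BGM}. In \cite{CG}, \v Cap and Gover deal with this by allowing $\nabla^\rho$ a pole of a special type, and they call the resulting condition \textit{projective pre-compactness}. The projective structure of $M$ then need not extend to $\barm$. They show that the boundary tractors can still be recovered, using Melrose's b-tangent bundle $T^b\barm$ twisted by densities of weight $-1$.

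The purpose of this article is to give a simpler proof of the two main theorems of \cite{CG}, with their hypotheses and conclusions unchanged. The terminology is recalled in Section \ref{2.1}. The first is Theorem 2.13 of \cite{CG}, which appears below as Theorem \ref{thm-main}.

\begin{thm*}
Let $\nabla$ be a projectively pre-compact connection on $M$ which is asymptotically tangentially Ricci flat. Then $\nabla$ induces a projective structure on $\partial M$ and extends smoothly to $T^b\barm(-1)$. The restriction of this bundle with connection to $\partial M$ is naturally isomorphic to the standard tractor bundle of $\partial M$ with its normal connection.
\end{thm*}

The second is Theorem 3.5 of \cite{CG}, which is stated in full and proved as Theorem \ref{thm-metric}. It says that if $\nabla$ is the Levi-Civita connection of $g$, then
$$
g=\frac{C\,d\rho^2}{\rho^4}+\frac{\la\odot d\rho}{\rho^3}+\frac{h}{\rho^2}
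$$
with $C$, $\la$ and $h$ smooth up to the boundary, and it determines the non-degeneracy properties of their boundary values and the differential equations that relate them.

The proof in \cite{CG}, which is the only earlier one we know, has several stages. Volume growth is found by constructing an auxiliary projectively compact connection and applying a result of \cite{Proj-comp} to it. A weighted second fundamental form is then constructed, shown to be independent of $\rho$, and related to the Ricci tensor through the asymptotics of the full curvature tensor of $\nabla^\rho$. Finally, the boundary connection is computed in a splitting, and a further curvature computation compares the Schouten tensors of $\barm$ and $\partial M$.

Our argument is modelled on the flat case, where the parallel cotractors on the sphere are the linear functions on $\R^{n+1}$. In general we use all functions $u=f/\rho$ with $f$ smooth up to the boundary. The leading coefficient of $u$ is a density on $\partial M$, and the boundary value of $du$ is the one-jet of this density. This gives the isomorphism of bundles without any choice of splitting. The rest is contained in the two identities
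$$
\rho\,\nabla du=\nabla^\rho df+fB,\qquad
nB_{ab}=\partial_c\Ga^c_{ab}-\Ga^c_{ad}\Ga^d_{bc}-\Ric_{ab}.
$$
Here $B=-\rho^{-1}\nabla^\rho d\rho$, and $\Ga$ denotes the Christoffel symbols of $\nabla^\rho$ in volume-preserving coordinates. The second identity shows that the relevant components of $B$ are smooth and restrict to the Schouten tensor of the boundary. The first one then restricts to the formula for the normal cotractor connection. We need no auxiliary connection, no second fundamental form and no information on the full curvature tensor. The only facts we import are the standard formulae of projective geometry listed in Section \ref{2.1}.

Several ingredients are known. The idea of extending $\nabla$ to a rescaled tangent bundle, and then extending $g$ by parallel transport, is that of \cite{CG}. The relation between $B$ and the Schouten tensors appears in Corollary 2.10 there. Our description by jets is close to the dual of the description by interior tractors in \cite{Proj-comp} and in Section 2.10 of \cite{CG}. The differentials $d(f/\rho)$ are a familiar tool in the scattering calculus \cite{Melrose,MZ,HV}. Trace-free Christoffel symbols go back to Thomas \cite{Thomas}, and the first identity above is a form of the projective invariance of $\nabla\nabla+\Rho$, see \cite{BEG}. Our contribution is to combine these into a direct proof.

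\section{Boundary tractors for connections}\label{2}

\subsection{Setup and background}\label{2.1}
All connections on tangent bundles are torsion-free. Such a connection is \textit{special} if it preserves a volume density. In dimension $m$, its Ricci tensor is then symmetric and its Schouten tensor is $\Rho=\frac1{m-1}\Ric$. For a one-form $\Ups$, the projective modification $\hat\nabla=\nabla+\Ups$ is defined by $\hat\nabla_\xi\eta=\nabla_\xi\eta+\Ups(\xi)\eta+\Ups(\eta)\xi$. If $\nabla$ preserves $\vol$ and $\Ups=d\varphi$, then $\hat\nabla$ preserves $e^{(m+1)\varphi}\vol$, and for one-forms $\alpha$ we have
\begin{equation}\label{change}
\hat\nabla\alpha=\nabla\alpha-\Ups\otimes\alpha-\alpha\otimes\Ups,\qquad
\hat\Rho=\Rho-\nabla\Ups+\Ups\otimes\Ups .
\end{equation}

On a manifold $N$ of dimension $m$, let $\E_N(w)$ be the power $-\frac{w}{m+1}$ of the bundle of volume densities. The \textit{cotractor bundle} of a projective structure on $N$ is $J^1\E_N(1)$, and the \textit{standard tractor bundle} is its dual. Let $D$ be a connection in the projective class which preserves a positive section $s$ of $\E_N(1)$. Then $j^1(fs)\mapsto(f,df)$ identifies $J^1\E_N(1)$ with $\R\oplus T^*N$, and the \textit{normal connection} is
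\begin{equation}\label{cotractor}
\nabla^{\mathcal T}_\xi(f,\mu)=\big(\xi\cdot f-\mu(\xi),\ D_\xi\mu+f\,\Rho^D(\xi,\,\cdot\,)\big).
\end{equation}
It does not depend on $D$ or $s$. For all of this, see \cite{BEG}.

Now let $\barm=M\cup\partial M$ have dimension $n+1$. We take $n\geq2$, so that Schouten tensors on $\partial M$ are defined. An object on $M$ is called \textit{smooth} if it extends smoothly to the boundary. Defining functions for $\partial M$ are taken to be positive on $M$, so any two of them differ by a factor $e^\varphi$ with $\varphi$ smooth. We write $\X$ for the smooth vector fields and $\X_\partial$ for those tangent to $\partial M$. The bundles $T^b\barm$ and $\Tsc$, the \textit{b-tangent} and \textit{scattering tangent bundles} of \cite{Melrose}, have the spaces of sections $\X_\partial$ and $\rho\X_\partial$, respectively. Both agree with $TM$ over $M$. We put $T^b\barm(-1)=T^b\barm\otimes\E_{\barm}(-1)$.

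\begin{definition}[\cite{CG}]\label{def}
Let $\nabla$ be a special connection on $M$.

(1) $\nabla$ is \textit{projectively pre-compact} if, for each local defining function $\rho$, the connection $\nabla^\rho=\nabla+\frac{d\rho}{\rho}$ has the following properties. For $\xi,\eta\in\X$, both $d\rho(\nabla^\rho_\xi\eta)$ and $\rho\nabla^\rho_\xi\eta$ are smooth, and $\nabla^\rho_\xi\eta$ is smooth if $\xi$ or $\eta$ lies in $\X_\partial$.

(2) $\nabla$ is \textit{asymptotically tangentially Ricci flat} if $\Ric(\xi,\eta)$, or equivalently $\Rho(\xi,\eta)$, is smooth for $\xi\in\X$ and $\eta\in\X_\partial$, and vanishes along $\partial M$ for $\xi,\eta\in\X_\partial$.

The same terms are applied to a pseudo-Riemannian metric through its Levi-Civita connection.
\end{definition}

\subsection{Unimodular charts}\label{2.2}
From now on, $\nabla$ is projectively pre-compact and $\vol$ is a positive $\nabla$-parallel volume density. Near a boundary point we use coordinates $x^0=\rho,x^1,\dots,x^n$ that range over the product of $[0,\epsilon)$ with a cube centred at the origin. The indices $a,b,c,d$ run from $0$ to $n$, the indices $i,j,k,l$ run from $1$ to $n$, and repeated indices are summed. For the Christoffel symbols of $\nabla^\rho$, Definition \ref{def}(1) gives:
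\begin{equation}\label{poles}
\text{all $\Ga^c_{ab}$ other than the $\Ga^k_{00}$ are smooth, and $\rho\Ga^k_{00}$ is smooth.}
\end{equation}

\begin{lemma}\label{lem-vol}
The density $\rho^{n+2}\vol$ is smooth and positive up to the boundary. The coordinates can be chosen so that it equals $|dx^0\cdots dx^n|$, and then $\Ga^c_{ca}=0$.
\end{lemma}
\begin{proof}
Write $\rho^{n+2}\vol=v\,|dx^0\cdots dx^n|$. This density is parallel for $\nabla^\rho$, so $\partial_a\log v=\Ga^c_{ca}$. The trace contains no $\Ga^k_{00}$ and hence is smooth. Integrating in $x^0$ from $x^0=\epsilon/2$ shows that $\log v$ is smooth. To achieve $v=1$, replace $x^1$ by $\int_0^{x^1}v\,dx^1$ and shrink the chart.
\end{proof}

We use only such \textit{unimodular} charts below. The lemma has two further consequences. First, $\sigma=\vol^{-1/(n+2)}$ is $\rho$ times a smooth, nowhere vanishing section of $\E_{\barm}(1)$. Multiplication by $\sigma$ is thus an isomorphism
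\begin{equation}\label{b-sc}
T^b\barm(-1)\cong\Tsc ,
\end{equation}
and over $M$ it commutes with $\nabla$ because $\nabla\sigma=0$. So we may work with $\Tsc$ throughout.

Second, dividing $\rho^{n+2}\vol$ by $|d\rho|$ along $\partial M$ gives a volume density on $\partial M$, which is $|dx^1\cdots dx^n|$ in a unimodular chart. Let $s_\rho\in\Ga(\E_{\partial M}(1))$ be its power $-\frac1{n+1}$. Replacing $\rho$ by $e^\varphi\rho$ multiplies this volume density by $e^{(n+1)\varphi}$, so
\begin{equation}\label{scale}
s_{e^\varphi\rho}=e^{-\varphi}s_\rho .
\end{equation}

\subsection{The Ricci curvature}\label{2.3}
Define a symmetric tensor on the interior by
$$
B:=-\rho^{-1}\nabla^\rho d\rho,\qquad\text{so that}\qquad \Ga^0_{ab}=\rho B_{ab}.
$$
For $\Ups=d\rho/\rho$, the first formula in \eqref{change} gives $\nabla\Ups-\Ups\otimes\Ups=-B$. By the second, the Ricci tensor of $\nabla^\rho$ is $\Ric+nB$, where $\Ric$ is that of $\nabla$. Since $\Ga^c_{ca}=0$, the usual coordinate expression for the Ricci tensor has only two terms, and we obtain
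\begin{equation}\label{Ricci}
nB_{ab}=\partial_c\Ga^c_{ab}-\Ga^c_{ad}\Ga^d_{bc}-\Ric_{ab}.
\end{equation}

\begin{prop}\label{prop-Ric}
Suppose that $\Ric(\xi,\eta)$ is smooth for $\xi\in\X$ and $\eta\in\X_\partial$. Then the components $B_{aj}$ are smooth. The connection $\nabla^\rho$ restricts to a connection $D$ on $\partial M$ which preserves $s_\rho$ and whose projective class is independent of $\rho$. Along $\partial M$,
\begin{equation}\label{B-boundary}
B_{ij}=\Rho^D_{ij}-\tfrac{1}{n-1}\Ric_{ij}.
\end{equation}
\end{prop}
\begin{proof}
Put $b=j$ in \eqref{Ricci}. By \eqref{poles}, the only term on the right that can fail to be smooth is
$$
\Ga^k_{00}\Ga^0_{jk}=(\rho\Ga^k_{00})B_{jk},
$$
and it occurs only for $a=0$. Taking $a=i$ shows that the $B_{ij}$ are smooth. Then this term is smooth as well, and hence so is $B_{0j}$.

It follows that $\Ga^0_{aj}=\rho B_{aj}$ vanishes on $\partial M$. So for $\xi,\eta\in\X_\partial$, the boundary value of $\nabla^\rho_\xi\eta$ is $(\xi^i\partial_i\eta^k+\Ga^k_{ij}\xi^i\eta^j)\partial_k$, which defines $D$. It preserves $s_\rho$ because $\Ga^k_{ki}=-\Ga^0_{0i}=0$ on $\partial M$. Replacing $\rho$ by $e^\varphi\rho$ replaces $\nabla^\rho$ by $\nabla^\rho+d\varphi$, and thus changes $D$ projectively.

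Finally, restrict \eqref{Ricci} with $(a,b)=(i,j)$ to $\partial M$. There $\partial_0\Ga^0_{ij}=B_{ij}$, and the quadratic terms with $c=0$ or $d=0$ vanish. Hence
$$
nB_{ij}=B_{ij}+\big(\partial_k\Ga^k_{ij}-\Ga^k_{il}\Ga^l_{jk}\big)-\Ric_{ij}.
$$
The bracket is the Ricci tensor $(n-1)\Rho^D_{ij}$ of $D$, which gives \eqref{B-boundary}.
\end{proof}

\subsection{Functions of linear growth}\label{2.4}
In a chart, $\Tsc$ and its dual have the mutually dual frames
$$
e_0=-\rho^2\partial_0,\quad e_j=\rho\,\partial_j\qquad\text{and}\qquad
\theta^0=d(1/\rho),\quad \theta^j=dx^j/\rho .
$$
We say that a function $u$ on $M$ has \textit{linear growth} if $f=\rho u$ is smooth. By \eqref{scale}, its \textit{leading coefficient}
$$
[u]:=f|_{\partial M}\,s_\rho\in\Ga(\E_{\partial M}(1))
$$
is independent of $\rho$. Its differential is
\begin{equation}\label{du}
du=(f-\rho\,\partial_0f)\,\theta^0+(\partial_jf)\,\theta^j .
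\end{equation}
So $du$ is a smooth section of $(\Tsc)^*$, and the choices $f=1,x^1,\dots,x^n$ give a local frame of this bundle. Along $\partial M$, the components of $du$ are $(f,\partial_jf)$, and these are also the components of $j^1[u]$. Thus
\begin{equation}\label{iso}
(\Tsc)^*|_{\partial M}\longrightarrow J^1\E_{\partial M}(1),\qquad du(x)\longmapsto j^1_x[u]
\end{equation}
is a well-defined isomorphism of vector bundles, which involves no choice of chart or defining function. In the notation of \eqref{cotractor} with $s=s_\rho$, it sends $\theta^0$ to $(1,0)$ and $\theta^j$ to $(0,dx^j)$.

\begin{thm}\label{thm-main}
Let $\nabla$ be projectively pre-compact and asymptotically tangentially Ricci flat, and give $\partial M$ the projective structure from Proposition \ref{prop-Ric}. Then $\nabla$ extends smoothly to $T^b\barm(-1)\cong\Tsc$. The isomorphisms \eqref{b-sc} and \eqref{iso} identify $T^b\barm(-1)|_{\partial M}$ with the standard tractor bundle of $\partial M$, and the connection induced by $\nabla$ with the normal tractor connection.
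\end{thm}
\begin{proof}
We prove the dual statement. Let $u=f/\rho$ have linear growth. The Leibniz rule and \eqref{change} give
$$
\nabla^\rho df=\rho\nabla^\rho du+d\rho\otimes du+du\otimes d\rho+u\nabla^\rho d\rho=\rho\nabla du-fB .
$$
Writing $\nabla_a$ for $\nabla_{\partial_a}$, this says that
\begin{equation}\label{Hessian}
\nabla_a\,du=-\rho H_{a0}\,\theta^0+H_{aj}\,\theta^j,\qquad
H_{ab}:=\partial_a\partial_bf-\Ga^c_{ab}\partial_cf+fB_{ab}.
\end{equation}
By \eqref{poles} and Proposition \ref{prop-Ric}, the functions $H_{aj}=H_{ja}$ and $\rho H_{00}$ are smooth. Since there is a local frame of sections $du$, the connection $\nabla$ extends smoothly to $(\Tsc)^*$.

Now take $a=i$ and restrict to $\partial M$. There $\rho H_{i0}=0$ and $\Ga^0_{ij}=0$, while $B_{ij}=\Rho^D_{ij}$ by \eqref{B-boundary} and the assumption on $\Ric$. So \eqref{iso} sends $\nabla_i\,du$ to
$$
\big(0,\ D_i\,df+f\,\Rho^D(\partial_i,\,\cdot\,)\big),
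$$
which by \eqref{cotractor} is $\nabla^{\mathcal T}_i j^1[u]$. The two connections agree on a local frame, so they are equal.
\end{proof}

As in \cite{CG}, the identification depends only on $\nabla$ and the parallel density. Rescaling $\vol$ by a constant rescales it by a constant, and for a metric one takes the metric volume density.

\begin{remark}\label{rem-sharp}
The same formulae show that the curvature assumptions are necessary. Suppose that $\nabla$ extends smoothly to $\Tsc$. Then \eqref{Hessian} with $f=1$ shows that $B_{aj}$ is smooth. By \eqref{Ricci} and \eqref{poles}, so are $\Ric_{aj}$ and $\rho\Ric_{00}$, which is the hypothesis of Proposition \ref{prop-Ric}. Under this hypothesis alone, the proof above shows that the boundary connection is \eqref{cotractor} with $\Rho^D$ replaced by $\Rho^D-\frac1{n-1}\Ric$. So \eqref{iso} takes it to the normal connection exactly when $\Ric_{ij}$ vanishes on $\partial M$.
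\end{remark}

\section{Projectively pre-compact metrics}\label{3}
In this section, $g$ is a pseudo-Riemannian metric of signature $(p,q)$ on $M$ which is projectively pre-compact and asymptotically tangentially Ricci flat, and $\nabla$ is its Levi-Civita connection.

\subsection{The tractor metric}\label{3.1}
The following is Theorem 3.3 of \cite{CG}, translated by \eqref{b-sc}.

\begin{prop}\label{prop-metric}
The metric $g$ extends to a smooth, parallel bundle metric of signature $(p,q)$ on $\Tsc$.
\end{prop}
\begin{proof}
By Theorem \ref{thm-main}, the connection is smooth on $\Tsc$. In a chart, parallel transport of $e_0,\dots,e_n$ from the boundary along the $x^0$-lines therefore gives a smooth frame. In this frame the matrix of $g$ is independent of $x^0>0$, so it extends smoothly to $x^0=0$ with the same signature. The equation $\nabla g=0$ persists by continuity.
\end{proof}

The boundary value of $g$ is thus a parallel tractor metric, that is, an orthogonal holonomy reduction. Its \textit{curved orbits} $\partial M_+$, $\partial M_-$ and $\partial M_0$ in the sense of \cite{hol-red} are the sets on which the distinguished line in the tractor bundle is positive, negative and null, respectively. This line is the annihilator of the jets $(0,\mu)$, so it is spanned by $e_0$. Dualizing \eqref{cotractor}, Theorem \ref{thm-main} says that along $\partial M$
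\begin{equation}\label{frame}
\nabla_ie_0=e_i,\qquad \nabla_ie_j=\Ga^k_{ij}e_k-\Rho^D_{ij}e_0 .
\end{equation}

\subsection{The asymptotic form}\label{3.2}
We write $\alpha\odot\beta=\frac12(\alpha\otimes\beta+\beta\otimes\alpha)$. The boundary connection $D$ and its Schouten tensor $\Rho^D$ are denoted by $\nabla^\rho$ and $\Rho^\rho$ in \cite{CG}.

\begin{thm}\label{thm-metric}
Let $g$ be as above and let $\rho$ be any defining function for $\partial M$.

(1) There exist $C\in C^\infty(\barm)$, $\la\in\Omega^1(\barm)$ and $h\in\Ga(S^2T^*\barm)$ with
\begin{equation}\label{form}
g=\frac{C\,d\rho^2}{\rho^4}+\frac{\la\odot d\rho}{\rho^3}+\frac{h}{\rho^2}\qquad\text{on }M.
\end{equation}

(2) For any such $C$, $\la$ and $h$, let $\uC$, $\ula$ and $\uh$ be their pullbacks to $\partial M$. Then $\uC$ is a defining function for $\partial M_0$, and
\begin{equation}\label{bilinear}
((\xi,a),(\eta,b))\mapsto \uC ab-\tfrac12a\,\ula(\eta)-\tfrac12b\,\ula(\xi)+\uh(\xi,\eta)
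\end{equation}
is a non-degenerate form of signature $(p,q)$ on $T\partial M\oplus\R$. For all vector fields $\xi,\eta,\zeta$ on $\partial M$,
\begin{gather*}
\ula=-d\uC,\qquad \uh(\xi,\eta)=-\tfrac12(D_\xi\ula)(\eta)+\uC\,\Rho^D(\xi,\eta),\\
(D_\xi\uh)(\eta,\zeta)=\tfrac12\big(\Rho^D(\xi,\eta)\ula(\zeta)+\Rho^D(\xi,\zeta)\ula(\eta)\big).
\end{gather*}
\end{thm}
\begin{proof}
(1) In a boundary chart, expanding $g$ in the coframe $\theta^a$ gives \eqref{form} with
$$
C=g(e_0,e_0),\qquad \la=-2g(e_0,e_j)\,dx^j,\qquad h=g(e_i,e_j)\,dx^i\otimes dx^j .
$$
These are smooth by Proposition \ref{prop-metric}. On $M$ one can take $C=0$, $\la=0$ and $h=\rho^2g$. Since \eqref{form} is linear in $(C,\la,h)$, a partition of unity combines these local choices.

(2) Inserting the frame $e_a$ into any expression \eqref{form} and setting $\rho=0$ gives
$$
g(e_0,e_0)=\uC,\qquad g(e_0,e_j)=-\tfrac12\ula_j,\qquad g(e_i,e_j)=\uh_{ij}.
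$$
So \eqref{bilinear} is the boundary value of $g$ evaluated on $ae_0+\xi^ie_i$ and $be_0+\eta^je_j$, and it has signature $(p,q)$ by Proposition \ref{prop-metric}. Differentiating these three equations with $\nabla g=0$ and \eqref{frame}, we get
\begin{gather*}
\partial_i\uC=-\ula_i,\qquad -\tfrac12D_i\ula_j=\uh_{ij}-\Rho^D_{ij}\,\uC,\\
D_i\uh_{jk}=\tfrac12\big(\Rho^D_{ij}\ula_k+\Rho^D_{ik}\ula_j\big),
\end{gather*}
which are the claimed identities. Finally, $\partial M_0$ is the zero set of $\uC=g(e_0,e_0)$. If $d\uC=-\ula$ vanished at a point of this set, then $e_0$ would be orthogonal to every $e_a$ there, contradicting non-degeneracy.
\end{proof}

\end{document}
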